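# Hartogs extension across closed sets for analytic systems of linear differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be the codimension of the fibres of the characteristic variety of a linear system with analytic coefficients. Palamodov proved that $C^1$ submanifolds of dimension $q-2$ are removable if the system is elliptic and satisfies a flatness condition. We prove that every closed set of topological dimension at most $q-2$ is removable. Flatness is not needed, and for hyperfunction solutions neither is ellipticity. We also give a sharp tangent space criterion for $C^1$ submanifolds of any dimension. For elliptic systems we treat the critical dimension $q-1$: singular sets of locally finite measure are rectifiable, with tangent planes restricted by the symbol. If the symbol allows no such plane, then all closed sets of Hausdorff dimension less than $q-1+\delta$ are removable, for some $\delta>0$.

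## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be open, and let $P$ be an $m_1\times m_0$ matrix of linear differential operators with real analytic coefficients on $\Omega$. Extend the coefficients to an open set $X\subset\mathbb C^n$ with $X\cap\mathbb R^n=\Omega$, and put $\mathcal M=\mathcal D_X^{m_0}/\mathcal D_X^{m_1}P$. For $x\in\Omega$ let
$$V_x=\{0\}\cup(\operatorname{Char}\mathcal M\cap T_x^*X)\subset\mathbb C^n,\qquad q(x)=n-\dim_{\mathbb C}V_x .$$
The system is *elliptic* if $V_x\cap\mathbb R^n=\{0\}$ for all $x$. For a linear subspace $L\subset\mathbb R^n$ put
$$q(x,L)=\operatorname{codim}L-\dim_{\mathbb C}\big(V_x\cap (L^\perp\otimes\mathbb C)\big).$$
Thus $q(x,0)=q(x)$ and $q(x,L)\ge q(x)-\dim L$. We call $L$ *exceptional at $x$* if $q(x,L)\le1$.

A *solution* means a hyperfunction solution of $Pu=0$. For elliptic systems all solutions are real analytic, so in that case every statement below concerns classical solutions. No growth condition is ever imposed.

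A closed set $S\subset\Omega$ is *removable* if, for every open $U\subset\Omega$, every solution on $U\setminus S$ extends uniquely to a solution on $U$. This property is local and passes to closed subsets. We write $\dim$ for covering dimension and $\mathcal H^s$ for Hausdorff measure.

### 1.2 Previous results

For constant coefficients, Hartogs' theorem was generalized by Ehrenpreis [E], Malgrange and Palamodov; see [P1]. For analytic coefficients, the best general results that I know are the following.

* **Real analytic submanifolds.** The local cohomology of the hyperfunction solution complex along a noncharacteristic real analytic submanifold of codimension $c$ vanishes in degrees less than $c$ [SKK, KK]. It follows that real analytic submanifolds without exceptional tangent spaces are removable. For extension theorems in this setting see Kawai [Ka1, Ka2] and Uchida's survey [U].

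* **$C^1$ submanifolds** (Palamodov [P2, §10]). Suppose that the system is elliptic and that $\operatorname{gr}\mathcal M_x$ is a free $\mathcal O_x$-module for every $x$. Let $S$ be a closed $C^1$ submanifold of dimension $\min q-2$ in a relatively compact open set. Then solutions extend from the complement of some neighbourhood of $S$. This can fail in dimension $\min q-1$.

For the Cauchy–Riemann system in $\mathbb C^m$, where $q=m$, Shiffman [Sh] proved that closed sets with $\mathcal H^{2m-2}(S)=0$ are removable.

### 1.3 New results

Let $\mathcal B$ be the sheaf of hyperfunctions.

**Theorem A.** *Let $P$ be arbitrary. Let $S\subset\Omega$ be closed, let $f:\Omega\to\mathbb R^k$ be a $C^1$ submersion, and let $c,d\ge0$ be integers such that*
$$\dim f(S)\le d,\qquad q(x,\ker df(x))\ge c\quad\text{for all }x\in S.$$
*Then for every open $U\subset\Omega$,*
$$H^j_{S\cap U}\big(U;R\mathcal Hom_{\mathcal D}(\mathcal M,\mathcal B)\big)=0\qquad(j<c-d).$$
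*In particular, $S$ is removable if $c-d\ge2$.*

**Corollary.** *A closed set $S\subset\Omega$ is removable in each of the following cases:*

1. *$\dim S\le \min_Sq-2$;*
2. *$S$ lies in a $C^1$ submanifold whose tangent spaces at the points of $S$ are not exceptional;*
3. *$S$ is a countable union of closed sets of these two kinds.*

If $q\ge2$, case 1 covers all closed sets with $\mathcal H^{q-1}(S)=0$, by Szpilrajn's theorem [HW, Ch. VII]. It also covers wild topological submanifolds of dimension at most $q-2$, and Cantor sets of positive Lebesgue measure.

Without ellipticity one cannot ask for a classical extension. The tangential Cauchy–Riemann system on the unit sphere of $\mathbb C^3$ has $q=2$, and its solution $1/(1-z_1)$ is unbounded near a single point.

For elliptic systems, a whole neighbourhood of $S$ can be removed.

**Theorem B.** *Let $P$ be elliptic and let $S\subset\Omega$ be closed. Suppose that near each point of $S$ the hypotheses of Theorem A hold with $c-d\ge2$. Then every neighbourhood of $S$ contains a closed neighbourhood $N$ of $S$ such that every solution on $\Omega\setminus N$ extends uniquely to a solution on $\Omega$.*

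Palamodov's theorem is the special case in which $f$ is the identity, $S$ is a $C^1$ submanifold, and $\operatorname{gr}\mathcal M$ is free.

The next theorem concerns the first dimension in which his theorem can fail.

**Theorem C.** *Let $P$ be elliptic, let $1\le e\le n-2$, and suppose that $q\ge e+1$ on $\Omega$.*

(a) *Let $S$ be closed with locally finite $\mathcal H^e$ measure, and let $u$ be a solution on $\Omega\setminus S$. Let $\Sigma\subset S$ be the set of points across which $u$ does not extend. Then $\Sigma$ is $e$-rectifiable, and at $\mathcal H^e$-almost every point it has a tangent plane, which is exceptional. If $\Sigma\ne\emptyset$, then $\mathcal H^e(\Sigma)>0$.*

(b) *If no $e$-plane is exceptional at $x_0$, then there are $\delta>0$ and a neighbourhood of $x_0$ in which every closed set with $\mathcal H^{e+\delta}(S)=0$ is removable.*

The tangent space criterion is sharp for every homogeneous elliptic system with constant coefficients.

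**Proposition D.** *Let $P$ be elliptic with constant coefficients, each row being homogeneous of positive degree. A linear subspace is removable if and only if it is not exceptional. If $2\le q\le n-1$, then the infimum of the Hausdorff dimensions of nonremovable closed sets is at least $q-1$, with equality if and only if an exceptional $(q-1)$-plane exists.*

**Example.** Consider the system $\Delta u=\sum\lambda_i\partial_i^2u=0$ in $\mathbb R^n$, where $n\ge4$ and the $\lambda_i$ are distinct. Here $q=2$, so [P2] removes only points.

If $L$ is exceptional and has codimension at least $3$, then $\sum\xi_i^2$ is irreducible on $L^\perp\otimes\mathbb C$, so some form $\sum(\lambda_i-\mu)\xi_i^2$ vanishes there. This form has rank at least $n-1$, which forces $\dim L\ge(n-1)/2$. Hence all $C^1$ submanifolds of dimension less than $(n-1)/2$ are removable. So are all totally disconnected closed sets, and all closed sets of Hausdorff dimension less than $1+\delta$.

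I do not determine the best $\delta$ in Theorem C(b). In particular, these results neither imply nor follow from Shiffman's theorem.

**Method.** We prove a scale-invariant vanishing statement for complex tubes around real planes. We then patch along the fibres of $f$ with open covers, which costs no cohomological degree, and across the fibres with closed covers, which costs $d$ degrees. Patching with a controlled loss of support is also the idea of [P2]. Our local input comes instead from microlocal sheaf theory, which is why flatness and ellipticity are not needed.

## 2. Notation and standard facts

Open balls in $\mathbb C^n$ and $\mathbb R^n$ are written $B(z,r)$ and $\beta(x,r)$. For $T\subset\mathbb R^k$, let $T^r$ be its closed $r$-neighbourhood. For open $U\subset\mathbb C^n$, put $U^{-r}=\{z:\operatorname{dist}(z,\mathbb C^n\setminus U)>r\}$.

The *Urysohn width* $\operatorname{wd}_d(T)$ of a compact set $T$ is the infimum of those $r$ for which $T$ is a finite union of compact sets of diameter at most $r$, with no point in more than $d+1$ of them. It is monotone in $T$, and it vanishes exactly when $\dim T\le d$. Small neighbourhoods of finitely many compact sets have the same nerve as the sets themselves, so
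$$\operatorname{wd}_d(T^\delta)\to\operatorname{wd}_d(T)\qquad(\delta\to0).\tag{1}$$

Put
$$G=R\mathcal Hom_{\mathcal D}(\mathcal M,\mathcal O_X)[n],$$
and fix an injective resolution $I^\bullet$ of $G$ that starts in degree $-n$. If $U\subset X$ is open and $Z\cap U$ is closed in $U$, write
$$H^j_Z(U)=H^j_{Z\cap U}(U;G)=H^j\operatorname{Hom}(\mathbb C_{Z\cap U},I^\bullet).$$
This group depends only on the locally closed set $Z\cap U$. If $U'\subset U$ and $Z\cap U'\subset Z'$, there is a natural map $H^j_Z(U)\to H^j_{Z'}(U')$. Unlabelled arrows between such groups are these maps.

We use the following known facts. The microsupport $SS$ is a subset of the real cotangent bundle.

**(F1)** By Sato's theorem, $R\Gamma_\Omega\mathcal O_X[n]=\mathcal B$. So for closed $S\subset\Omega$ the groups $H^j_S(U)$ are those of Theorem A for $U\cap\Omega$, and there is a natural exact sequence
$$0\to H^0_S(U)\to\operatorname{Sol}(U\cap\Omega)\to\operatorname{Sol}((U\cap\Omega)\setminus S)\to H^1_S(U).$$

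**(F2)** $SS(G)\subset\operatorname{Char}\mathcal M$ [KS, Thm. 11.3.3].

**(F3)** Let $D=\{\psi\le0\}$, where $\psi$ is smooth, $d\psi\neq0$ and $\pm d\psi\notin SS(G)$. Then $SS(R\Gamma_DG)\subset SS(G)+\mathbb R_{\ge0}\,d\psi$ [KS, Prop. 5.4.8].

**(F4)** (Microlocal Morse lemma.) Let $F$ be a bounded complex of sheaves on a manifold, and let $\varphi$ be a smooth function. Suppose that every set $\{\varphi\le t\}\cap\operatorname{supp}F$ is compact and that $d\varphi$ never lies in $SS(F)$. Then the global cohomology of $F$ vanishes [KS, Prop. 5.4.17].

**(F5)** (Cauchy–Kovalevskaya–Kashiwara.) Let $Y$ be a complex submanifold of codimension $c$ that is noncharacteristic for $\mathcal M$. Then $\mathcal M_Y=\mathcal O_Y\otimes_{\mathcal O_X}\mathcal M$ is a coherent $\mathcal D_Y$-module, and
$$(R\Gamma_YG)|_Y\simeq G|_Y[-2c]\simeq R\mathcal Hom_{\mathcal D_Y}(\mathcal M_Y,\mathcal O_Y)[n-2c]$$
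[KS, Prop. 5.4.13 and Thm. 11.3.5].

**(F6)** (Martineau–Harvey [Mar, H].) If $K\subset\mathbb C^m$ is compact and polynomially convex, then $H^j_K(\mathbb C^m;\mathcal O)$ vanishes for $j\ne m$, and for $j=m$ it is naturally the dual of $\mathcal O(K)$.

Suppose that $K_0\subset K$ is also compact and polynomially convex. By the Oka–Weil theorem, $\mathcal O(K)$ has dense image in $\mathcal O(K_0)$, so $H^m_{K_0}\to H^m_K$ is injective. The long exact sequence gives
$$H^j_{K\setminus K_0}(\mathbb C^m\setminus K_0;\mathcal O)=0\qquad(j<m).\tag{2}$$

## 3. Two local lemmas

The first lemma compresses supports onto a noncharacteristic subspace. Write $\mathbb C^n=Y^\perp\times Y$, where $Y$ is a real linear subspace. Denote points by $(w,v)$ and real covectors by $(\omega,\sigma)$.

**Lemma 1.** *Suppose that $|\omega|\le A|\sigma|$ on $SS(G)$ over an open set $U\subset X$. There is $a=a(n,A)\ge1$ with the following property. Let $r>0$, let $K\subset Y$ be compact with $\{|w|\le r\}\times K\subset U$, and let $O\subset Y$ be open. Then there are a compact set $\hat K\supset K$ and an open set $\hat U\subset U$ such that:*

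1. *$\{|w|\le r,\ \bar B_Y(v,ar)\subset K\}\subset\hat K\subset\{|w|\le r,\ v\in K\}$;*
2. *$U\cap\{v\in O\}\subset\hat U\subset\{\operatorname{dist}(v,O)<2ar\}$;*
3. *$K\cap\hat U=K\cap O$, and $H^j_K(\hat U)\to H^j_{\hat K}(\hat U)$ is bijective for all $j$.*

*Proof.* Let $\chi\ge0$ be a standard mollifier on $Y$ supported in the ball of radius $ar/2$. For compact $F\subset K$ put
$$F^-=\{v:\bar B_Y(v,ar/2)\subset F\},\qquad h_F=r\,\chi*1_{F^-},$$
$$\hat F=\{(w,v):v\in F,\ |w|\le h_F(v)\}.$$
(If $Y=0$, read $h_F=r1_F$.) Then $0\le h_F\le r$, $h_F=0$ off $F$, and $h_F(v)=r$ if $\bar B_Y(v,ar)\subset F$. The value $h_F(v)$ increases with $F$ and depends only on $F\cap\bar B_Y(v,ar)$. Finally $|dh_F|\le C_n/a$, and we choose $a$ so that $A|dh_F|\le1/2$.

We claim that $H^j_F(U)\to H^j_{\hat F}(U)$ is bijective for all $j$. On $U\setminus Y$ put $\psi=|w|-h_F(v)$. Then $\hat F\setminus F$ is the set $D=\{\psi\le0\}$, so it suffices to show that $R\Gamma(U\setminus Y;R\Gamma_DG)=0$.

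Let $\lambda,\mu\ge0$ be not both zero. The covectors $\pm(\mu\,d|w|+\lambda\,d\psi)$ have $|\omega|=\mu+\lambda$ and $A|\sigma|\le\lambda/2$, so they are not in $SS(G)$. Thus (F3) applies, and it shows that $d\varphi\notin SS(R\Gamma_DG)$ for $\varphi=-\log|w|$. The sets $D\cap\{\varphi\le t\}$ are compact, so (F4) proves the claim.

Now put $K_0=K\setminus O$ and
$$\hat U=\big(U\cap\{\operatorname{dist}(v,O)<2ar\}\big)\setminus\hat K_0 .$$
Statements 1 and 2 are clear. If $\operatorname{dist}(v,O)\ge2ar$, then $\hat K$ and $\hat K_0$ have the same fibre over $v$. Hence $\hat K\cap\hat U=\hat K\setminus\hat K_0$ and $K\cap\hat U=K\setminus K_0$. Statement 3 follows from the claim for $K$ and for $K_0$, by the five lemma. ∎

Next write $z=(w,v)\in\mathbb C^c\times\mathbb C^{n-c}$ with $c\ge1$, and suppose that
$$|\omega|\le A|\sigma|\quad\text{on }\operatorname{Char}\mathcal M\text{ over an open set }X_0\subset X.\tag{3}$$

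**Lemma 2.** *There is $C_0=C_0(n,A)\ge1$ with the following property. Let $L\subset\mathbb R^n$ be an affine subspace on which $w$ is constant, and put $L_r=\{z\in\mathbb C^n:\operatorname{dist}(z,L)\le r\}$. If $b\in L$, $R\ge C_0r$ and $B(b,4R)\subset X_0$, then the map*
$$H^j_{L_r}(B(b,4R))\to H^j_{L_{C_0r}}(B(b,R))$$
*is zero for $j<c$.*

*Proof.* We may assume that $b=0$, so that $L\subset Y=\{w=0\}$. Take $C_0=3a$. By (F2) we can apply Lemma 1 with $U=B(0,4R)$ and
$$K=\{v:|v|\le3R,\ \operatorname{dist}(v,L)\le2ar\},$$
$$O=\{v:|v|<2R,\ \operatorname{Re}\textstyle\sum v_i^2<R^2\}.$$
Statements 1 and 2 of that lemma give
$$L_r\cap\hat U\subset\hat K\subset L_{3ar},\qquad B(0,R)\subset\hat U.$$
So our map factors through $H^j_{\hat K}(\hat U)\simeq H^j_K(\hat U)$. Put $K_0=K\setminus O$. By (F5), this group is the local cohomology of $R\mathcal Hom_{\mathcal D_Y}(\mathcal M_Y,\mathcal O_Y)$ along $K\setminus K_0$, in degree $j+n-2c<n-c$.

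On $K$ we have $|\operatorname{Im}v|\le R$, hence $\operatorname{Re}\sum v_i^2\ge|v|^2-2R^2$. Therefore
$$K_0=K\cap\{|\exp(-\textstyle\sum v_i^2)|\le\exp(-R^2)\}.$$
Since $K$ is convex, both $K$ and $K_0$ are polynomially convex. Thus (2) holds with $m=n-c$.

The coherent module $\mathcal M_Y$ is generated by global sections, namely the classes of the derivatives of the generators of $\mathcal M$. Finitely many of these generate it near $K$, so it has a good filtration there. As $K$ is a Stein compact set, Cartan's Theorems A and B give a resolution of $\mathcal M_Y$ near $K$, of any prescribed length, by free $\mathcal D_Y$-modules of finite rank. By (2) and dimension shifting, the local cohomology above vanishes in degrees less than $n-c$. ∎

## 4. Proof of Theorem A

### 4.1 Normalization

Let $f$ be a $C^1$ submersion near $x_0$ with $q(x_0,\ker df(x_0))\ge c\ge1$. Put $W=(\ker df(x_0))^\perp$.

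The $c$-dimensional subspaces of $W\otimes\mathbb C$ that meet $V_{x_0}$ only at $0$ form a nonempty Zariski open subset of the Grassmannian. This subset contains a real point. We may therefore choose orthonormal coordinates such that
$$W=\mathbb R^k\times0,\qquad V_{x_0}\cap(\mathbb C^c\times0)=\{0\}.$$
After composing $f$ with a linear automorphism of $\mathbb R^k$, we may assume that $df(x_0)$ is the projection $\pi$ onto the first $k$ coordinates.

The characteristic variety is closed and conic, so (3) holds for some $A$ on a ball $X_0\Subset X$ centred at $x_0$. Put
$$\lambda=15C_0+4,\qquad\kappa=n+c,\qquad\eta=(16\lambda)^{-\kappa}.$$
Keeping $A$ fixed, shrink $X_0$ so that $f$ is defined near the closure of $\Omega_0=X_0\cap\mathbb R^n$ and $\|df-\pi\|\le\eta$ on $\Omega_0$.

For closed $T\subset\mathbb R^k$ and $t\in\mathbb R^k$ define
$$[T,r]=\{x+iy\in X_0:f(x)\in T,\ |y|\le r\},\qquad Z(t,r)=[\{t\}^r,r].$$

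### 4.2 Patching along a fibre

**Lemma 3.** *Let $C_1=1/\eta$. For all $t\in\mathbb R^k$, $r>0$, open $U\subset X_0$ and $j<c$, the map*
$$H^j_{Z(t,r)}(U)\to H^j_{Z(t,C_1r)}(U^{-C_1r})$$
*is zero.*

*Proof.* We first treat balls. Suppose that $B(z_0,14R)\subset X_0$ and $\lambda r\le R\le r/\eta$. We claim that
$$H^j_{Z(t,r)}(B(z_0,14R))\to H^j_{Z(t,\lambda r)}(B(z_0,R))\quad\text{is zero for }j<c.\tag{4}$$
This is clear if $Z(t,r)$ misses $B(z_0,R)$. Otherwise let $b$ be the real part of a point of the intersection. Then $|f(b)-t|\le r$ and
$$B(z_0,R)\subset B(b,3R)\subset B(b,12R)\subset B(z_0,14R).$$
Let $L=b+\ker\pi$. The inequality $|f(x)-f(b)-\pi(x-b)|\le\eta|x-b|$ gives
$$Z(t,r)\cap B(b,12R)\subset L_{15r},\qquad L_{15C_0r}\cap B(b,3R)\subset Z(t,\lambda r).$$
So (4) follows from Lemma 2, applied with $15r$ and $3R$.

For $0\le l\le\kappa$ put $r_l=\lambda^lr$ and $R_l=16^{-l}r/\eta$. Let $U_l$ be the union of the balls $B(z,R_l)$ with $z\in U^{-C_1r}$. Then
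$$U\supset U_0\supset\dots\supset U_\kappa\supset U^{-C_1r}.$$
The Čech complex of this cover, with values in the flabby sheaves $\Gamma_{Z(t,r_l)}I^\bullet$, gives a spectral sequence
$$E_1^{p,i}(l)=\prod_{z_0,\dots,z_p}H^i_{Z(t,r_l)}\Big(\bigcap_\alpha B(z_\alpha,R_l)\Big)\ \Longrightarrow\ H^{p+i}_{Z(t,r_l)}(U_l).$$
Here $p\ge0$ and $i\ge-n$. So the decreasing filtration $F^p$ of the abutment in degree $j$ satisfies $F^{j+n+1}=0$.

There is a natural morphism from level $l$ to level $l+1$. If the balls $B(z_\alpha,R_{l+1})$ have a common point, then
$$\bigcap_\alpha B(z_\alpha,R_{l+1})\subset B(z_0,R_{l+1})\subset B(z_0,14R_{l+1})\subset\bigcap_\alpha B(z_\alpha,R_l).$$
Also $\lambda r_l\le R_{l+1}\le r_l/\eta$. By (4), the morphism vanishes on $E_1^{p,i}$ for $i<c$.

In total degree $j<c$, the morphism therefore maps $F^p$ into $F^{p+1}$. Since $\kappa\ge j+n+1$, the composite of all $\kappa$ morphisms is zero. As $r_\kappa\le C_1r$, the lemma follows. ∎

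### 4.3 Patching across the fibres

**Lemma 4.** *Let $C=(3C_1)^{d+1}$. If $T\subset\mathbb R^k$ is compact, $\operatorname{wd}_d(T)<r$, and $U\subset X_0$ is open, then the map*
$$H^j_{[T,r]}(U)\to H^j_{[T^{Cr},Cr]}(U^{-Cr})$$
*is zero for $j<c-d$.*

*Proof.* For a finite family of closed sets $Z_i$ there is an exact sequence
$$0\to\mathbb C_{\cup Z_i}\to\bigoplus_i\mathbb C_{Z_i}\to\bigoplus_{i_0<i_1}\mathbb C_{Z_{i_0}\cap Z_{i_1}}\to\cdots.$$
Apply $\operatorname{Hom}(\,\cdot\,,I^\bullet)$ over $U$. The resulting spectral sequence gives $H^j_{\cup Z_i}(U)$ a finite filtration $0=F_{-1}\subset F_0\subset\cdots$, in which $F_p/F_{p-1}$ is a subquotient of
$$\bigoplus_{i_0<\dots<i_p}H^{j+p}_{Z_{i_0}\cap\dots\cap Z_{i_p}}(U).\tag{5}$$
This construction is natural under enlarging the $Z_i$ and shrinking $U$.

Write $T$ as a finite union of nonempty compact sets $T_i$ of diameter at most $r$, with multiplicity at most $d+1$. Choose $t_i\in T_i$ and put $r_l=(3C_1)^lr$. Define
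$$Z_i^0=[T_i,r]\subset Z(t_i,r_0),\qquad Z_i^l=Z(t_i,r_l)\quad(l\ge1),$$
and let $U_0=U$, $U_{l+1}=U_l^{-C_1r_l}$.

If $\bigcap_\alpha Z^l_{i_\alpha}\ne\emptyset$, then $|t_{i_\alpha}-t_{i_0}|\le2r_l$, and so
$$\bigcap_\alpha Z^l_{i_\alpha}\subset Z(t_{i_0},r_l)\subset Z(t_{i_0},C_1r_l)\subset\bigcap_\alpha Z^{l+1}_{i_\alpha}.$$
By Lemma 3, the map from level $l$ to level $l+1$ vanishes on (5) whenever $j+p<c$. For $j<c-d$ and $p\le d$, it therefore maps $F_p$ into $F_{p-1}$.

At level $0$, the group (5) vanishes for $p>d$, so $F_d$ is all of $H^j_{[T,r]}(U)$. Hence this group has zero image at level $d+1$. Finally, $\bigcup_iZ_i^{d+1}\subset[T^{Cr},Cr]$ and $U_{d+1}\supset U^{-Cr}$. ∎

### 4.4 End of the proof

There is nothing to prove unless $c>d$. Fix $x_0\in S$ and normalize as in §4.1. The compact set $T=f(S\cap\bar\Omega_0)$ has $\operatorname{wd}_d(T)=0$. Put $S^*=[T,0]$, and let $U\subset X_0$ be open.

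Define a sequence $\delta_\nu\downarrow0$, starting from $\delta_0=1$. Given $\delta_\nu$, let $r=\delta_\nu/(2C)$, and use (1) to choose $0<\delta_{\nu+1}\le r$ with $\operatorname{wd}_d(T^{\delta_{\nu+1}})<r$. Put
$$Z_\nu=[T^{\delta_\nu},\delta_\nu],\qquad U_\nu=U^{-\delta_\nu}.$$
By Lemma 4, the maps $H^j_{Z_{\nu+1}}(U_{\nu+1})\to H^j_{Z_\nu}(U_\nu)$ are zero for $j<c-d$.

Comparison of stalks shows that $\mathbb C_{S^*\cap U}=\varinjlim\mathbb C_{Z_\nu\cap U_\nu}$. This gives the Milnor exact sequence
$$0\to{\varprojlim}^1H^{j-1}_{Z_\nu}(U_\nu)\to H^j_{S^*}(U)\to\varprojlim H^j_{Z_\nu}(U_\nu)\to0 .$$
For $j<c-d$ both outer terms vanish. So $H^j_{S^*}(U)=0$ in these degrees, for every open $U\subset X_0$.

Since $S\cap X_0\subset S^*$, the exact sequence
$$H^{j-1}_{S^*}(U\setminus S)\to H^j_S(U)\to H^j_{S^*}(U)$$
gives the same vanishing for $S$. Thus $R\Gamma_SG$ has no cohomology sheaves in degrees less than $c-d$, which proves the vanishing on all open sets. Removability follows from (F1). ∎

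**Proof of the Corollary.** In case 1 take $f=\mathrm{id}$. In case 2 the submanifold is locally a fibre of a $C^1$ submersion; take $c=2$ and $d=0$.

In case 3 write $S=\bigcup S_i$. By Baire's theorem, every nonempty relatively closed subset of $S\cap U$ is contained in a single $S_i$ near one of its points. Applied to the support of the difference of two extensions, this proves uniqueness. Local extensions therefore glue to a largest extension, defined on $U\setminus S'$ for some relatively closed $S'\subset S\cap U$. The same argument applied to $S'$ shows that $S'$ is empty. ∎

## 5. Elliptic systems: proof of Theorem B

Ellipticity lets us turn Lemma 4 into an extension statement in the real domain. We keep the normalization of §4.1.

**Lemma 5.** *Let $P$ be elliptic and $c-d\ge2$. After shrinking $X_0$, there is $C_2\ge1$ with the following property. Let $\bar\beta(p,3\rho)\subset\Omega_0$, let $\Sigma\subset\bar\beta(p,3\rho)$ be compact, and suppose that*
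$$\operatorname{wd}_d(f(\Sigma))<r\le\rho/C_2.$$
*Then for every solution $u$ on $\beta(p,3\rho)\setminus\Sigma$ there is a solution on $\beta(p,2\rho)$ that agrees with $u$ wherever $\operatorname{dist}(f(x),f(\Sigma))>C_2r$.*

*Proof.* By ellipticity and (F2), if $X_0$ is small, then Lemma 1 applies over $X_0$ with $Y=\mathbb R^n$ and $(w,v)=(y,x)$. Let $a$ be its constant. Put $C_2=6aC$, $r'=Cr$ and $T=f(\Sigma)$.

Apply Lemma 1 with radius $r'$ and
$$U=B(p,3\rho-r'),\qquad O=\beta(p,2\rho),$$
$$K=\{x\in\bar\beta(p,2\rho+3ar'):f(x)\in T^{3ar'}\}.$$
Since $\rho\ge6ar'$, we have $\{|y|\le r'\}\times K\subset U$, as required. Since $f$ is $2$-Lipschitz, statements 1 and 2 of Lemma 1 give
$$[T^{r'},r']\cap\hat U\subset\hat K,\qquad\Sigma\cap\hat U\subset K.$$

Let $[u]\in H^1_\Sigma(B(p,3\rho))$ be the class given by (F1). By Lemma 4, its image in $H^1_{[T^{r'},r']}(U)$ is zero. So its image in $H^1_{\hat K}(\hat U)$ is zero, and by statement 3 of Lemma 1, so is its image in $H^1_K(\hat U)$. As $O\subset\hat U$, (F1) shows that $u|_{O\setminus K}$ extends to a solution on $O$. ∎

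**Proof of Theorem B.** For each of the local maps $f$ and each compact $T$ with $\dim T\le d$, the set $f^{-1}(T)$ embeds locally in $T\times\mathbb R^{n-k}$. Since $d+2\le c\le k$, it has dimension at most $n-2$. In particular $\dim S\le n-2$. A closed set of dimension at most $n-2$ is nowhere dense and separates no ball [HW, Ch. IV].

Let $N_1$ be a neighbourhood of $S$. Cover $\Omega$ by balls $\beta_i=\beta(p_i,2\rho_i)$ such that the balls $\beta(p_i,4\rho_i)$ form a locally finite family in $\Omega$. We require that each larger ball either misses $S$ or lies in a set $\Omega_0$ to which Lemma 5 applies, with a map $f_i$ from the hypothesis.

Put $S_i=S\cap\bar\beta(p_i,3\rho_i)$ and $F_i=\beta_i\cap f_i^{-1}(f_i(S_i))$, with $F_i=\emptyset$ if $S_i=\emptyset$. The sets $F_i$ are nowhere dense. Whenever $\beta_i\cap\beta_j\ne\emptyset$, including the case $i=j$, choose
$$p_{ij}=p_{ji}\in(\beta_i\cap\beta_j)\setminus(F_i\cup F_j).$$
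For each $i$ there are only finitely many such points.

If $S_i=\emptyset$, put $\Sigma_i=\emptyset$. Otherwise choose $0<r\le\rho_i/C_2$ such that $\operatorname{dist}(f_i(p_{ij}),f_i(S_i))>2C_2r$ for all $j$. By (1), $S_i$ has a compact neighbourhood $\Sigma_i\subset N_1$ in $\bar\beta(p_i,3\rho_i)$ with
$$f_i(\Sigma_i)\subset f_i(S_i)^r,\qquad\operatorname{wd}_d(f_i(\Sigma_i))<r.$$
By Lemma 5, every solution on $\beta(p_i,3\rho_i)\setminus\Sigma_i$ agrees near all the points $p_{ij}$ with a single solution on $\beta_i$.

Since $\beta(p_i,4\rho_i)\setminus S$ is connected, there is a connected open set $D_i$ with
$$\beta(p_i,3\rho_i)\setminus\Sigma_i\subset D_i\Subset\beta(p_i,4\rho_i)\setminus S .$$
Put $N=\Omega\setminus\bigcup D_i$. Then $N\subset N_1$, and by local finiteness $N$ is a closed neighbourhood of $S$.

Let $u$ be a solution on $\Omega\setminus N$, and let $u_i$ be the corresponding solutions on $\beta_i$. The analytic functions $u_i$ and $u_j$ agree near $p_{ij}$, hence on the convex set $\beta_i\cap\beta_j$. They define a solution $\tilde u$ on $\Omega$. It equals $u$ near $p_{ii}$, hence on all of $D_i$. The extension is unique because every $\beta_i$ meets $\Omega\setminus N$. ∎

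## 6. The critical dimension: proof of Theorem C

Assume the hypotheses of Theorem C. Let $S$ be relatively closed in an open set $U\subset\Omega$, with $\mathcal H^{n-1}(S)=0$. Then $\dim S\le n-2$, so $S$ is nowhere dense and separates no ball. A solution $u$ on $U\setminus S$ therefore has a largest extension, to a set $U\setminus\Sigma$. We call any $\Sigma$ obtained in this way a *singular set in $U$*.

For a relatively closed set $E\subset U$ and $\varepsilon>0$, consider a width condition and a nonflatness condition.

* **(W$_\varepsilon$)** If $p\notin E$, $\rho=\operatorname{dist}(p,E)$ and $\bar\beta(p,3\rho)\subset U$, then $\operatorname{wd}_{e-1}(E\cap\bar\beta(p,3\rho))\ge\varepsilon\rho$.

* **(N$_\varepsilon$, $L$)** If $x\in E$ and $\bar\beta(x,\rho)\subset U$, then some $y\in E\cap\bar\beta(x,\rho)$ satisfies $\operatorname{dist}(y-x,L)\ge\varepsilon\rho$.

Both conditions are invariant under translations and dilations, and both pass to open subsets of $U$.

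**Lemma 6.** *Let $x_0\in\Omega$. There are $\varepsilon>0$ and a neighbourhood $\Omega_0$ of $x_0$ such that all singular sets in open subsets of $\Omega_0$ satisfy (W$_\varepsilon$). If an $e$-plane $L_0$ is not exceptional at $x_0$, we can also arrange that they satisfy (N$_\varepsilon$, $L$) for all $L$ near $L_0$.*

*Proof.* Use Lemma 5 with $f=\mathrm{id}$, $c=e+1$ and $d=e-1$. Let $\varepsilon=1/(2C_2)$. If (W$_\varepsilon$) fails at $p$, then taking $r=\varepsilon\rho$ gives a solution on $\beta(p,2\rho)$ that equals $u$ near $p$. It then equals $u$ on the connected set $\beta(p,2\rho)\setminus\Sigma$. This is impossible, because that ball meets $\Sigma$.

For the second statement, let $f$ be the orthogonal projection with kernel $L_0$, and take $c=2$, $d=0$. Suppose that $x\in\Sigma$ and that $\Sigma\cap\bar\beta(x,3\rho)$ lies within $\rho/(4C_2)$ of $x+L_0$. Its image under $f$ has diameter less than $r=\rho/C_2$. Lemma 5 gives a solution on $\beta(x,2\rho)$ that equals $u$ at distance greater than $5\rho/4$ from $x+L_0$. As before, this contradicts $x\in\Sigma$.

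So the nonflatness condition holds for $L_0$ with constant $1/(12C_2)$, and for nearby planes with half that constant. ∎

The rest of the proof is geometric measure theory. The slicing argument in the next lemma goes back to Federer [F].

**Lemma 7.** *Let $T\subset\mathbb R^n$ be compact. Let $\pi_J$ be the projections onto the coordinate $e$-planes of an orthonormal basis, and let $|\cdot|$ denote Lebesgue measure on these planes. Then*
$$\operatorname{wd}_{e-1}(T)^e\le(2\sqrt n)^e\sum_J|\pi_J(T)|.$$

*Proof.* By scaling, it suffices to show that $\sum|\pi_J(T)|<1$ implies $\operatorname{wd}_{e-1}(T)\le2\sqrt n$.

The set of $b\in[0,1]^n$ with $\pi_J(b)\in\pi_J(T)+\mathbb Z^e$ has measure at most $|\pi_J(T)|$. So after a translation, every point of $T$ has at most $e-1$ integer coordinates. By compactness, there is $\tau>0$ such that every point of $T$ has at most $e-1$ coordinates within $\tau$ of $\mathbb Z$.

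Choose a continuous $g:\mathbb R\to\mathbb R$ such that $|g(t)-t|\le1$, and $g(t)\in\mathbb Z+\frac12$ when $\operatorname{dist}(t,\mathbb Z)\ge\tau$. Applied to each coordinate, $g$ maps $T$ into the $(e-1)$-skeleton of a cubical grid and moves points by at most $\sqrt n$. Pulling back fine closed covers of this skeleton, of multiplicity at most $e$, proves the bound. ∎

**Lemma 8.** *Let $E$ satisfy (W$_\varepsilon$) and have locally finite $\mathcal H^e$ measure. Then $E$ is $e$-rectifiable, and it has positive measure if it is nonempty. For $\mathcal H^e$-almost every $x\in E$ there is an $e$-plane $L$ with*
$$\operatorname{dist}(y-x,L)=o(|y-x|)\qquad(y\in E,\ y\to x).\tag{6}$$

*Proof.* Split $E$ into a rectifiable Borel part $E_1$ and a purely unrectifiable part $E_2$. By the Besicovitch–Federer theorem [Mat, Thm. 18.1], almost every orthogonal projection of $E_2$ onto an $e$-plane is null. So there is an orthonormal basis for which all the sets $\pi_J(E_2)$ are null. For $p$ and $\rho$ as in (W$_\varepsilon$), Lemma 7 gives
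$$\mathcal H^e(E_1\cap\bar\beta(p,3\rho))\ge\gamma\rho^e,\qquad\gamma=\gamma(n,e,\varepsilon)>0 .$$

Let $x\in E$ and $\bar\beta(x,R)\subset U$. Consider the balls $\bar\beta(p,3\operatorname{dist}(p,E))$ with $p\in\beta(x,R/4)\setminus E$. They lie in $\beta(x,R)$ and cover $\beta(x,R/4)$ up to a Lebesgue null set. By the $5r$-covering lemma, there is a disjoint subfamily, with radii $3\rho_i$, such that $\sum(15\rho_i)^n\ge(R/4)^n$. Since $\rho_i\le R$, we obtain
$$\mathcal H^e(E_1\cap\beta(x,R))\ge\gamma\sum\rho_i^e\ge60^{-n}\gamma R^e.\tag{7}$$

The set $E_1$ has density zero at $\mathcal H^e$-almost every point outside it [Mat, Thm. 6.2]. So (7) forces $\mathcal H^e(E_2)=0$.

Thus $E$ is rectifiable, and it has an approximate tangent plane $L$ at almost every $x$ [Mat, Thm. 15.19]. If (6) failed at such a point, there would be $s>0$ and points $y\to x$ of $E$ with $\operatorname{dist}(y-x,L)\ge4s|y-x|$. Applying (7) to the balls $\beta(y,s|y-x|)$ would contradict approximate tangency. ∎

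**Proof of Theorem C(a).** By Lemma 6, Lemma 8 applies locally to $\Sigma$. Suppose that (6) holds at $x\in\Sigma$. Then (N$_\varepsilon$, $L$) fails in every neighbourhood of $x$, for every $\varepsilon$. By Lemma 6 with $x_0=x$, the plane $L$ is exceptional at $x$. ∎

The next lemma is a variant of the theorems of Bishop–Jones [BJ] and David [D] on uniformly nonflat sets; see also [V]. We give a direct proof.

**Lemma 9.** *There is $\delta=\delta(n,e,\varepsilon)\in(0,1]$ with the following property. If $E\neq\emptyset$ satisfies (W$_\varepsilon$), and satisfies (N$_\varepsilon$, $L$) for every $e$-plane $L$, then $\mathcal H^{e+\delta}(E)>0$.*

*Proof.* We claim that there is $\theta_0\in(0,1/4]$ such that the following holds for every such $E$, every $x\in E$ and every $\beta(x,R)\subset U$:

> For some $\theta\in[\theta_0,1/4]$, the set $E\cap\beta(x,R/2)$ contains at least $2\theta^{-e}$ points with mutual distances greater than $4\theta R$.

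Suppose not. After rescaling, there are such sets $E_\nu\ni0$ in $\beta=\beta(0,1)$ for which the assertion fails for all $\theta\in[1/\nu,1/4]$. Pass to a subsequence so that $E_\nu\cup\partial\beta$ converges in the Hausdorff metric to $E_\infty\cup\partial\beta$, where $0\in E_\infty\subset\beta$.

The conditions (N$_\varepsilon$, $L$) pass directly to the limit. So does (W$_\varepsilon$). Indeed, for $p$ and $\rho$ as in that condition, $\rho_\nu=\operatorname{dist}(p,E_\nu)$ tends to $\rho$. The sets $E_\nu\cap\bar\beta(p,3\rho_\nu)$ eventually lie in any given neighbourhood of $E_\infty\cap\bar\beta(p,3\rho)$, and (1) applies.

For each $\theta\le1/4$, every subset of $E_\infty\cap\beta(0,1/2)$ with mutual distances greater than $4\theta$ has fewer than $2\theta^{-e}$ points. Otherwise the assertion would hold for $E_\nu$ with $\nu$ large. Hence $\mathcal H^e(E_\infty\cap\beta(0,1/2))<\infty$. Lemma 8 then gives a point satisfying (6), which contradicts nonflatness. This proves the claim.

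Define $\delta$ by $\theta_0^\delta=1/2$. Start with a closed ball in $U$ of radius $R_0$ centred on $E$, and give it mass $1$. Inductively, replace each ball of radius $R$ by the closed balls of radius $\theta R$ centred at the points given by the claim, and divide its mass equally among them. These balls lie in their parent and are at least $2\theta_0R$ apart.

Since $\theta^e/2\le\theta^{e+\delta}$, every ball of radius $R$ in the construction has mass at most $(R/R_0)^{e+\delta}$. In the limit we obtain a nonatomic probability measure $\mu$ on a compact set $E'\subset E$.

Let $F\subset E'$ have at least two points, and let $R$ be the radius of the smallest ball of the construction that contains $F$. Then $F$ meets two children of this ball, so $\operatorname{diam}F\ge2\theta_0R$. Thus
$$\mu(F)\le\left(\frac{\operatorname{diam}F}{2\theta_0R_0}\right)^{e+\delta},$$
and therefore $\mathcal H^{e+\delta}(E')>0$. ∎

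**Proof of Theorem C(b).** By Lemma 6 and compactness of the Grassmannian, there are $\Omega_0$ and $\varepsilon$ such that Lemma 9 applies to every nonempty singular set in an open subset of $\Omega_0$. Let $S$ be closed in $\Omega_0$ with $\mathcal H^{e+\delta}(S)=0$. Since $e+\delta\le n-1$, we have $\mathcal H^{n-1}(S)=0$. Every singular set contained in $S$ is empty by Lemma 9, so $S$ is removable. ∎

## 7. Proof of Proposition D

Here $V_x=V=\{\zeta:P(\zeta)\text{ is not injective}\}$. Nonexceptional subspaces are removable by the Corollary.

Let $L=\{x'=0\}$ be exceptional, where $x=(x',x'')$ and $x'\in\mathbb R^k$. If $k\le1$, then locally constant functions show that $L$ is not removable.

Let $k\ge2$. Then $V\cap(\mathbb C^k\times0)$ contains an irreducible hypersurface $\{p(\zeta')=0\}$. The matrix $P(\zeta',0)$ has a nonzero kernel over the fraction field of $\mathbb C[\zeta']/(p)$. So there is a polynomial column $g(\zeta')$, not divisible by $p$, such that $P(\zeta',0)g(\zeta')$ is divisible by $p$.

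Let $E$ be a fundamental solution of $p(\partial')$ on $\mathbb R^k$, and put $u=g(\partial')E$. This is a solution outside $L$.

Suppose that it had an analytic extension $\tilde u$ across $L$. By continuity, $\tilde u$ is independent of $x''$ and satisfies $p(\partial')\tilde u=0$. As a distribution on $\mathbb R^k$, the difference $u-\tilde u$ is supported at the origin, so it equals $h(\partial')\delta_0$ for a polynomial column $h$. Applying $p(\partial')$ gives $g=ph$, a contradiction. Hence $L$ is not removable.

Finally, nonremovable sets have Hausdorff dimension at least $q-1$, by the Corollary. An exceptional $(q-1)$-plane attains this bound. If there is no such plane, then Theorem C(b) and translation invariance raise the bound to $q-1+\delta$. ∎
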